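\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The one-sided Nullstellensatz and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the quaternionic and matrix Nullstellens\"atze.
For every countably generated real or complex algebra $A$, the following are equivalent:
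(a) every prime factor ring of $A$ satisfies a polynomial identity;
(b) every semiprime submodule of a free $A$-module of countable rank is an intersection of maximal submodules;
(c) every prime left ideal lies in a maximal left ideal that avoids any prescribed countable subset of its complement.
Condition (b) for left ideals alone already forces every maximal two-sided ideal to have finite codimension, and it forces a polynomial identity on Noetherian algebras with the Dixmier--Moeglin equivalence. An example shows that it does not imply (a) in general.
We deduce that a finitely generated real or complex algebra whose simple modules are all injective is finite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which algebras admit a one-sided version of Hilbert's Nullstellensatz. Such a theorem was proved for quaternionic polynomials by G.~Alon and E.~Paran \cite{ap} and, in explicit form, by M.~Aryapoor \cite{ary}. For matrix polynomials it is due to J.~Cimpri\v c \cite{c22}. In \cite{c25}, Cimpri\v c showed that in both cases the elements that vanish on the zeros of a left ideal form the smallest semiprime left ideal containing it. He suggested that a deeper theory might explain the coincidence.

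The list of positive cases has since grown. Cimpri\v c and M.~Sch\"otz \cite{cs} added polynomials over finite-dimensional algebras and Azumaya algebras with Jacobson center. Cimpri\v c \cite{c26} then covered all finitely generated algebras with a polynomial identity (PI algebras). The negative results known to us concern particular rings, such as the Weyl algebra and the algebras that map onto it \cite{cs}; see also \cite{c26b}. Here we prove general results in the converse direction.

Let us fix the terminology. Rings are unital and modules are left modules. Throughout, \emph{$\kk$ is an uncountable field which is algebraically closed or real closed}, for example $\CC$ or $\RR$, and \emph{$A$ is a countably generated $\kk$-algebra}.

For $n\in\NN\cup\{\infty\}$ let $A^n$ be the free module of rows $f=(f_i)$ of length $n$ with finitely many nonzero entries. Its submodules are systems of linear equations in $n$ unknowns. For finite $n$ they correspond to left ideals of $M_n(A)$. A \textit{directional point} consists of a simple module $S$, of any dimension, and a family of $n$ vectors $v_i\in S$, not all zero. The value of $f$ at this point is $\sum_i f_iv_i$. The \textit{radical} $\sqrt N$ of a submodule $N\subseteq A^n$ consists of all $f$ that vanish at every directional point at which $N$ vanishes. Equivalently, $\sqrt N$ is the intersection of the maximal submodules containing $N$.

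A nonzero module is \textit{prime} if all its nonzero submodules have the same annihilator. A submodule $N\subseteq A^n$ is \textit{prime} if $A^n/N$ is prime. It is \textit{semiprime} if
\[
f_iAf\subseteq N\ \text{ for all } i\quad\Longrightarrow\quad f\in N .
\]
For $n=1$ these are F.~Hansen's prime and semiprime left ideals \cite{hansen}, which are the notions used in \cite{c25}. Maximal submodules are prime, and intersections of prime submodules are semiprime. The closest earlier result is the following one from \cite{c26}.

\begin{thm}\label{known}
Let $R$ be a finitely generated PI algebra over a field and let $n$ be finite. Every semiprime submodule of $R^n$ is an intersection of maximal submodules, and these have finite codimension.
\end{thm}

Our main theorem says that polynomial identities are also necessary, as soon as one allows countably many unknowns or countably many inequations. Its last condition is the one-sided form of the existence of generic points.

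\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item Every prime factor ring of $A$ is PI.
\item For every $n\in\NN\cup\{\infty\}$ and every submodule $N\subseteq A^n$, the radical $\sqrt N$ is the smallest semiprime submodule containing $N$.
\item Every prime submodule of $A^\infty$ is an intersection of maximal submodules.
\item For every prime left ideal $I$ and every countable set $X\subseteq A\setminus I$, some maximal left ideal contains $I$ and is disjoint from $X$.
\end{enumerate}
If they hold, then all simple $A$-modules are finite-dimensional.
\end{thm}

No chain or growth condition is assumed. Since (1) is left-right symmetric, so are the other three conditions.

Following \cite{cs}, call $A$ \textit{weakly} (resp.\ \textit{strongly}) \textit{left Jacobson} if every prime (resp.\ semiprime) left ideal is an intersection of maximal left ideals. Even the weak property turns out to be very restrictive. A prime ideal $P$ is \textit{locally closed} if it differs from the intersection of the prime ideals that properly contain it. For left Noetherian $A$, it is \textit{rational} if the center of the quotient ring of $A/P$ is algebraic over $\kk$.

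\begin{thm}\label{jac}
Suppose that $A$ is weakly left Jacobson.
\begin{enumerate}
\item Every locally closed prime ideal has finite codimension. In particular, if $A$ is simple then it is finite-dimensional.
\item Every prime ideal is an intersection of maximal ideals of finite codimension.
\item If $A$ is left Noetherian and its rational prime ideals are locally closed, then $A$ is PI.
\end{enumerate}
\end{thm}

The hypothesis in (3) is part of the Dixmier--Moeglin equivalence, which holds for enveloping algebras of finite-dimensional complex Lie algebras and for many quantum groups; see \cite{bg}. For all such algebras, Theorems \ref{main} and \ref{jac} show that weakly left Jacobson, strongly left Jacobson and PI are the same property.

A ring is a \textit{left V-ring} if \emph{every} left ideal is an intersection of maximal left ideals. By \cite{mv} this holds iff all simple modules are injective, and iff every module has zero Jacobson radical. By a theorem of Kaplansky, the commutative V-rings are the von Neumann regular ones. On the other hand, J.~Cozzens \cite{coz} and R.~Resco \cite{resco} constructed simple Noetherian V-domains that are not division rings. The next theorem shows that there are no such examples among our algebras. Group algebras were treated earlier by D.~Farkas and R.~Snider \cite{fs}.

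\begin{thm}\label{vring}
The algebra $A$ is a left V-ring iff it is von Neumann regular and all its simple modules are finite-dimensional. A finitely generated $\kk$-algebra is a left V-ring iff it is finite-dimensional and semisimple.
\end{thm}

Finally, the countable families in Theorem \ref{main} cannot be replaced by finite ones.

\begin{thm}\label{example}
There is a countably generated $\CC$-algebra $A$ which is a domain and contains a noncommutative free algebra, such that for every finite $n$ every semiprime submodule of $A^n$ is an intersection of maximal submodules of finite codimension.
\end{thm}

We do not know whether a finitely generated algebra can have these properties. The two cardinality assumptions in Theorem \ref{main} are also needed. Cozzens's domains can be taken countable over $\overline{\QQ}$, and then they satisfy (2) and (3) but not (1). The same holds for any division algebra that is infinite-dimensional over its center.

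The main new tool is Theorem \ref{rigid}, which says roughly that injective simple modules cannot depend on a parameter. In Section \ref{sec:conv} we show that the Nullstellensatz for an infinite-dimensional primitive algebra would produce such a module. Section \ref{sec:suff} contains the easier direction of Theorem \ref{main}, Section \ref{sec:jac} proves Theorems \ref{jac} and \ref{vring}, and the Appendix proves Theorem \ref{example}.

\section{Prime and semiprime submodules}\label{sec:suff}

This section extends Theorem \ref{known} to the form we need. The method, central localization, is the one used in \cite{c26}.

\begin{prop}\label{suff}
Let $n\in\NN\cup\{\infty\}$, let $N\subseteq A^n$ be semiprime and let $f\in A^n\setminus N$. Put $\fa=\{x\in A\mid xAf\subseteq N\}$. If all prime factor rings of $A/\fa$ are PI, then some maximal submodule of finite codimension contains $N$ but not $f$.
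\end{prop}

Two groups of standard facts will be used throughout the paper.

\begin{rem}\label{amitsur}\rm
(S.~A.~Amitsur \cite{am}.) Let $a$ be an element of a $\kk$-algebra of countable dimension. If $a-t$ has a left inverse $b_t$ for uncountably many $t\in\kk$, then $a$ is algebraic. Indeed, multiply a nontrivial relation $\sum_i c_ib_{t_i}=0$ on the right by $\prod_i(a-t_i)$. Hence a division algebra of countable dimension over $\kk$ is algebraic, and so it is finite-dimensional by Frobenius's theorem. This applies to $\End_A(S)$ for every simple module $S$.
\end{rem}

\begin{rem}\label{pi}\rm
(See \cite[Chapter 13]{mr}.) Let $T_r(R)$ be the ideal of a ring $R$ generated by the values of the standard polynomial of degree $2r$. These ideals decrease with $r$. If $R$ is prime PI, then $T_r(R)=0$ for some $r$. The ideal $T_r(A)$ annihilates all modules of dimension at most $r$. A primitive PI ring is simple Artinian, and so is a prime PI ring whose center is a field.

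If $R$ is semiprime PI, then every nonzero ideal contains a nonzero central element $z$ such that $R[z^{-1}]$ is an Azumaya algebra. To see this, invert a nonzero central element of the ideal, which exists by Rowen's theorem. Then invert a nonzero value of a central polynomial for the largest PI degree of the remaining prime factors, and apply the Artin--Procesi theorem. For any semiprime ring $R$ with center $Z$, the center of $R[z^{-1}]$ is $Z[z^{-1}]$, because $z^jx=0$ implies $zx=0$.
\end{rem}

\begin{lem}\label{azumaya}
Let $R\ne0$ be a semiprime ring whose prime factor rings are PI. Then $R[z^{-1}]$ is an Azumaya algebra for some nonzero central $z\in R$.
\end{lem}

\begin{proof}
Write $T_r=T_r(R)$. We claim that $IT_r=0$ for some $r$ and some nonzero ideal $I$. Otherwise $xT_rx\neq0$ for all $x\ne0$ and all $r$, since $xT_rx=0$ gives $(RxT_r)^2=0$. Put $x_0=1$ and choose $0\neq x_r\in x_{r-1}T_rx_{r-1}$. An ideal that is maximal among those containing no $x_r$ is prime and contains no $T_r$. This contradicts the hypothesis.

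Let $I'$ be the annihilator of $I$. Then $R/I'$ is semiprime PI and $I\cap I'=0$. Apply Remark \ref{pi} to the image of $I$ in $R/I'$, and lift the resulting element to $z\in I$. Then $[z,R]\subseteq I\cap I'=0$ and $R[z^{-1}]=(R/I')[z^{-1}]$.
\end{proof}

\begin{lem}\label{special}
Let $M$ be a countably generated prime module such that $A/\Ann M$ is PI, and let $m_1,m_2,\ldots\in M$ be nonzero. There are a finite-dimensional simple module $S$ and a homomorphism from $M$ to a direct sum of copies of $S$ that annihilates no $m_j$.
\end{lem}

\begin{proof}
We may assume that $M$ is faithful. Then $A$ is prime and $M$ is torsion-free over the center $Z$ of $A$. Choose a basis of $\mathrm{Frac}(Z)\otimes_ZM$ inside $M$. Since $\dim_\kk M$ is countable, there is a countable multiplicative set $\Sigma\subseteq Z\setminus\{0\}$ such that $M_\Sigma$ is free over $Z_\Sigma$ on this basis. Enlarge $\Sigma$ so that every $m_j$ has an invertible coordinate and $A_\Sigma$ is Azumaya over $Z_\Sigma$.

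Let $\mathfrak n$ be a maximal ideal of $Z_\Sigma$. Its residue field is finite over $\kk$ by Remark \ref{amitsur}, so $\bar A=A_\Sigma/\mathfrak nA_\Sigma$ is simple and finite-dimensional. The map $A\to\bar A$ is onto, because a finite-dimensional subalgebra is closed under taking inverses. The map $M\to M_\Sigma/\mathfrak nM_\Sigma$ is therefore as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
The ideal $\fa$ is proper, and it is semiprime. Indeed, if $xAx\subseteq\fa$ and $g\in xAf$, then $g_iAg\subseteq xAxAf\subseteq N$ for all $i$, so $g\in N$. Next,
\begin{equation}\label{meet}
Af\cap(N+\fa A^n)\subseteq N .
\end{equation}
For if $xf-g\in N$ and all entries of $g$ lie in $\fa$, then $g_iAg\subseteq g_iAf+N\subseteq N$, so again $g\in N$.

Put $R=A/\fa$ and $M=A^n/(N+\fa A^n)$, and let $m\in M$ be the image of $f$. By \eqref{meet}, $Rm$ is a faithful $R$-module. Take $z$ as in Lemma \ref{azumaya}. The center $Z$ of $R$ is reduced, so it has a minimal prime $\fp$ with $z\notin\fp$, and $Z_\fp$ is a field. Hence $R_\fp$ is a central simple algebra. No nonzero element of $Z$ annihilates $m$, so $m$ is nonzero in $M_\fp$.

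Since $R_\fp$ is simple and is a central localization of $R$, the annihilator of every nonzero $R$-submodule of $M_\fp$ is the kernel of $R\to R_\fp$. So Lemma \ref{special} applies to the image of $M$ in $M_\fp$. It gives a homomorphism from $M$ to a finite-dimensional simple module which does not annihilate $m$.
\end{proof}

\section{Injective simple modules}\label{sec:inj}

A \textit{countable form} of $A$ consists of a countable subfield $k_0\subseteq\kk$ and a countable $k_0$-subalgebra $A_0$ such that $A=\kk\otimes_{k_0}A_0$. Every element of $A$ lies in a countable form: choose a basis of $A$ containing $1$, and let $k_0$ contain the structure constants and the coordinates of the element. This section is devoted to the following theorem.

\begin{thm}\label{rigid}
Let $(k_0,A_0)$ be a countable form of $A$ and let $S$ be an injective simple $A$-module. If $av=tv$, where $a\in A_0$, $t\in\kk$ and $0\ne v\in S$, then $t$ is algebraic over $k_0$.
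\end{thm}

The proof needs three lemmas. The first adapts the counting argument of J.~Lawrence \cite{law} and C.~Megibben \cite{meg} to vector spaces; see also \cite{faith}.

\begin{lem}\label{chain}
Let $S$ be an injective $A$-module of countable dimension.
\begin{enumerate}
\item In every subring $B$ of $A$, the annihilators of subsets of $S$ satisfy the ascending chain condition.
\item If $S$ is faithful, then $A$ is left Goldie.
\end{enumerate}
\end{lem}

\begin{proof}
For $X\subseteq A$ put $S[X]=\{s\in S\mid Xs=0\}$. We first show that there is no infinite chain $S[X_1]\supsetneq S[X_2]\supsetneq\cdots$. Given one, the left ideals $L_i=\Ann_A S[X_i]$ increase and $S[L_i]=S[X_i]$. Put $L=\bigcup_iL_i$ and choose $s_i\in S[L_i]\setminus S[L_{i+1}]$. Each $c\in\kk^\NN$ defines a homomorphism $L\to S$ by $x\mapsto\sum_ic_ixs_i$, the sum being finite. If $c_i$ is the first nonzero entry of $c$, then this homomorphism is nonzero on $L_{i+1}$. So $\Hom_A(L,S)$ has uncountable dimension. But it is a quotient of $S$ by injectivity, a contradiction.

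Claim (1) follows, because $\Ann_BY=\Ann_BS[\Ann_BY]$ for $Y\subseteq S$.

Let $S$ be faithful. The left annihilator of $X\subseteq A$ is $\Ann_A(XS)$, so left annihilators satisfy the ascending chain condition. Suppose that $I_1\oplus I_2\oplus\cdots$ is a direct sum of nonzero left ideals. There is a nonzero homomorphism $I_{r+1}\to S$. Extend it by zero to $I_1\oplus\cdots\oplus I_{r+1}$, and then to $A$. The image of $1$ lies in $S[I_1+\cdots+I_r]$ but not in $S[I_1+\cdots+I_{r+1}]$. This contradicts the first paragraph.
\end{proof}

The second lemma moves the problem to a division ring. Bimodules over $\ell$-algebras are always assumed to be centralized by $\ell$.

\begin{lem}\label{tensor}
Let $\ell\subseteq K$ be fields, $B$ an $\ell$-algebra and $V$ a simple $K\otimes_\ell B$-module. Suppose that $V$ is injective over $B$ and that the annihilators in $B$ of elements of $V$ satisfy the ascending chain condition. Then $V$ has a $B$-submodule $E$ such that:
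\begin{enumerate}
\item $\Delta=\End_B(E)$ is a division ring;
\item for $U=\Hom_B(E,V)$, the evaluation map $U\otimes_\Delta E\to V$ is bijective;
\item $U$ is a simple $(K,\Delta)$-bimodule and embeds $K$-linearly into $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $0\ne u\in V$ with $\Ann_B u$ maximal. Then every nonzero homomorphism $Bu\to V$ is injective. The module $Bu$ is uniform: if it contained a direct sum of two nonzero submodules, the projection onto one of them would extend to a nonzero noninjective map $Bu\to V$. Let $E\subseteq V$ be an injective hull of $Bu$ and write $V=E\oplus E'$. By simplicity,
\begin{equation}\label{span}
V=\sum_{\lambda\in K}\lambda Bu .
\end{equation}

We claim that every nonzero $\phi\in U$ is injective. Suppose that $\ker\phi\ne0$, and extend $\phi$ by zero on $E'$ to $\gamma\in\End_B(V)$. As $E$ is uniform, $\ker\gamma$ is essential in $V$. So for every $\lambda\neq0$ the map $\gamma\circ\lambda\colon Bu\to V$ is not injective, and hence it is zero. By \eqref{span}, $\gamma=0$. This proves the claim.

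The image of an injective endomorphism of $E$ is a direct summand, so it is all of $E$. This gives (1).

The evaluation map is onto by \eqref{span}. To see that it is injective, we show by induction that $(\phi_1,\ldots,\phi_r)\colon E^r\to V$ is injective whenever $\phi_1,\ldots,\phi_r\in U$ are $\Delta$-independent. The image of $E^{r-1}$ is an injective module, so it has a complement $C$ in $V$. Write $\phi_r=\sum_{i<r}\phi_i\delta_i+\psi$ with $\delta_i\in\Delta$ and $\psi\colon E\to C$. Then $\psi\neq0$, so $\psi$ is injective. This gives (2).

A nonzero proper subbimodule $U'\subset U$ would give a nonzero proper $K\otimes_\ell B$-submodule $U'\otimes_\Delta E$ of $V$. Finally, $\phi\mapsto\phi(u)$ embeds $U$ into $V$ by the claim.
\end{proof}

The third lemma is the source of the contradiction. We write $(\ad t)(r)=tr-rt$.

\begin{lem}\label{notonto}
Let $\ell$ be an uncountable field which has characteristic zero or is algebraically closed. Let $R$ be a simple Artinian $\ell$-algebra that contains a rational function field $F=\ell(t)$ and has countable dimension as a left $F$-space. Then $\ad t\colon R\to R$ is not onto.
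\end{lem}

\begin{proof}
Take a counterexample in which $R$ has minimal length, and choose $y\in R$ with $yt-ty=1$. Then $yf-fy=df/dt$ for $f\in F$. Hence $W=\sum_iFy^i$ is a homomorphic image of the ring $F[\partial]$ of differential operators.

A matrix over a division ring has only finitely many central eigenvalues. So $y-\lambda$ is invertible for all but finitely many $\lambda\in\ell$, and there is a nontrivial relation $\sum_if_i(y-\lambda_i)^{-1}=0$ with $f_i\in F$ and distinct $\lambda_i\in\ell$. Clearing denominators on the right gives
\[
\sum_if_i\prod_{j\ne i}(y-\lambda_j)=0 .
\]
The left side is a nonzero polynomial in $y$ with coefficients on the left. Thus $F[\partial]\to W$ is not injective, and $\dim_FW<\infty$. In characteristic zero this is impossible, because $F[\partial]$ is simple.

Let the characteristic be $p>0$, so that $\ell$ is algebraically closed. Then $W$ is a finite-dimensional algebra over its central subfield $F_1=\ell(t^p)$. By Tsen's theorem, every simple factor of $W$ is a matrix ring over a field. Taking traces in $yt-ty=1$ shows that the size of the matrices is divisible by $p$. So $W$ modulo its radical contains a full system of $p\times p$ matrix units. The radical is nilpotent, so these lift to $W$.

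It follows that $R=M_p(R_1)$, where $R_1$ is the centralizer of the matrix units. The algebra $R_1$ is simple Artinian of smaller length. It contains $F_1$ and has countable left dimension over it. The map $\ad(t^p)=(\ad t)^p$ is onto on $R$ and acts entrywise, so it is onto on $R_1$. This contradicts minimality.
\end{proof}

We can now combine the lemmas. The last step uses the link between injectivity and the equation $ty-yt=r$ which, read in the other direction, underlies the examples in \cite{resco}.

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $t$ is transcendental over $k_0$. Extend it to a transcendence basis of $\kk$ over $k_0$. Let $\ell$ be the algebraic closure in $\kk$ of the field generated over $k_0$ by the other elements of this basis. Then $\ell$ satisfies the hypothesis of Lemma \ref{notonto}, $t$ is transcendental over $\ell$, and $\kk$ is algebraic over $F=\ell(t)$.

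Choose a $\kk$-basis of $S$ that contains $v$; it is countable. Let $K$ be the field generated over $F$ by the matrix entries of the elements of $A_0$, and let $V$ be the $K$-span of the basis. As $K$ is generated by countably many algebraic elements, $\dim_FK$ and $\dim_FV$ are countable.

Put $B=\ell\otimes_{k_0}A_0$. Since $S=\kk\otimes_KV$, the $K\otimes_\ell B$-module $V$ is simple and is a direct summand of $S$. The algebra $A$ is free over $B$ and over $F\otimes_\ell B$. Therefore $S$, and with it $V$, is injective over both rings. By Lemma \ref{chain} we may apply Lemma \ref{tensor} and identify $V$ with $U\otimes_\Delta E$. For every $(F,\Delta)$-bimodule $Y$,
\[
\Hom_{(F,\Delta)}(Y,U)\cong\Hom_{F\otimes_\ell B}(Y\otimes_\Delta E,V).
\]
The right side is exact in $Y$, so $U$ is an injective $(F,\Delta)$-bimodule.

Write $v=\sum_{i=1}^m\phi_i\otimes e_i$ with $\Delta$-independent $e_i$, and put $U_0=\sum_i\phi_i\Delta\neq0$. Since $a\in B$,
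\[
\sum_it\phi_i\otimes e_i=tv=av=\sum_i\phi_i\otimes ae_i\in U_0\otimes_\Delta E .
\]
Hence $tU_0\subseteq U_0$. Nonzero elements of $\ell[t]$ act injectively on the finite-dimensional $\Delta$-space $U_0$, hence bijectively. So $U_0$ is an $(F,\Delta)$-subbimodule. Let $X\subseteq U_0$ be a simple subbimodule. By Lemma \ref{tensor}(3), $U=\sum_{\lambda\in K}\lambda X$, so $U$ is a semisimple $(F,\Delta)$-bimodule. Its direct summand $X$ is therefore injective.

The ring $R=\End_\Delta(X)$ is simple Artinian and contains $F$. As a left module over itself it is a finite direct sum of copies of $X$, so its left dimension over $F$ is countable. Given $r\in R$, let $t$ act on $X\oplus X$ by
\[
t(x,x')=(tx+rx',\,tx').
\]
Nonzero elements of $\ell[t]$ act invertibly, so this defines an $(F,\Delta)$-bimodule. It has a retraction onto the injective subbimodule $X\oplus0$, necessarily of the form $(x,x')\mapsto x+yx'$ with $y\in R$. The retraction commutes with $t$, which means that $r=ty-yt$. Thus $\ad t$ is onto, contrary to Lemma \ref{notonto}.
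\end{proof}

\section{Maximal left ideals and polynomial identities}\label{sec:conv}

In this section we prove Theorem \ref{main}. Its conditions, and the weak left Jacobson property, pass to factor algebras. Note also that an essential extension of a faithful prime module is faithful and prime. Our first lemma connects the Nullstellensatz with Section \ref{sec:inj}.

\begin{lem}\label{inj}
If $A$ is weakly left Jacobson, then every faithful simple module $S$ is injective.
\end{lem}

\begin{proof}
Let $e$ be a nonzero element of the injective hull of $S$. Then $Ae$ is a cyclic prime module, so its maximal submodules have zero intersection. Every nonzero submodule of $Ae$ contains $S$. Hence $0$ is a maximal submodule, and $Ae=S$.
\end{proof}

The next lemma is a version of Martindale's extended centroid argument.

\begin{lem}\label{ideals}
Let $(k_0,A_0)$ be a countable form of a primitive algebra $A$. Then every nonzero ideal $J$ of $A$ contains a nonzero element of $A_0$.
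\end{lem}

\begin{proof}
Choose $0\neq z=\sum_{i=1}^r\lambda_i\otimes a_i\in J$ with $r$ minimal, and put $a=a_1$. For $x\in A_0$ the element $zxa-axz\in J$ is a sum of fewer than $r$ tensors, so it is zero. By linearity, $zxa=axz$ for all $x\in A$.

Let $S$ be a faithful simple module, so that $S=AaS$. If $\sum_jx_jas_j=0$, then
\[
ay\sum_jx_jzs_j=zy\sum_jx_jas_j=0\quad\text{for all }y\in A,
\]
and so $\sum_jx_jzs_j=0$. Hence there is a nonzero $c\in\End_A(S)$ with $c(as)=zs$ for all $s\in S$. By Remark \ref{amitsur}, $1=\sum_{j=1}^m\gamma_jc^j$ for some $\gamma_j\in\kk$.

Since $A$ is prime and spanned by $A_0$, there are $x_i\in A_0$ such that $w=ax_1a\cdots x_{m-1}a\neq0$. Replacing $j$ of the $m$ factors $a$ by $z$ gives an element $w_j\in J$ which acts on $S$ as $c^jw$. Therefore $w=\sum_j\gamma_jw_j\in J\cap A_0$.
\end{proof}

\begin{prop}\label{key}
Let $A$ be primitive, infinite-dimensional and weakly left Jacobson. Then $A$ is left Goldie, and there is a faithful prime cyclic module $Av$ that has no faithful simple quotient.
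\end{prop}

\begin{proof}
The algebra $A$ is left Goldie by Lemmas \ref{inj} and \ref{chain}. If it were algebraic, its regular elements would be invertible. It would then be simple Artinian by Goldie's theorem, and finite-dimensional by Remark \ref{amitsur}. So $A$ contains a transcendental element $a$. Choose a countable form $(k_0,A_0)$ with $a\in A_0$, and choose $t\in\kk$ transcendental over $k_0$.

Among the nonzero elements of $k_0[a]$, choose $b$ with maximal left annihilator. Then $M=A_0b$ is an $(A_0,k_0[a])$-bimodule. It is torsion-free over $k_0[a]$, because $b$ and $bq$ have the same left annihilator for every nonzero $q\in k_0[a]$. Hence it is flat over $k_0[a]$. Consider the $A$-module
\[
M'=M\otimes_{k_0[a]}\kk,\qquad\text{where $a$ acts on $\kk$ as $t$.}
\]
The $k_0[a]$-module $\kk$ is a directed union of free submodules of finite rank. By flatness, $M'$ is a directed union of $A_0$-submodules isomorphic to finite direct sums of copies of $M$, and $v=b\otimes1$ is nonzero.

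The ring $A_0$ is prime and $M\subseteq A_0$. So no nonzero element of $M'$ is annihilated by a nonzero ideal of $A_0$. By Lemma \ref{ideals} the same holds for ideals of $A$. Thus $Av$ is faithful and prime.

Finally, $av=ba\otimes1=tv$. So $t$ is an eigenvalue of $a$ on every simple quotient of $Av$. Such a quotient is not injective by Theorem \ref{rigid}, and hence it is not faithful by Lemma \ref{inj}.
\end{proof}

One more lemma is needed to pass from primitive to prime factor rings.

\begin{lem}\label{limit}
Let $A$ be prime and let $J_1,J_2,\ldots$ be nonzero ideals. There is a countably generated prime module $M$ with $\bigcap_iJ_iM\ne0$.
\end{lem}

\begin{proof}
Write $A$ as an increasing union of finite-dimensional subspaces $V_i$. We construct free modules $F_i$ of finite rank, elements $w_i\in F_i$, finite-dimensional subspaces $W_i\subseteq A$ and homomorphisms $h_i\colon F_i\to F_{i+1}$. Start with $F_1=A$, $w_1=1$ and $W_0=\kk$.

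Suppose that $F_i$, $w_i$ and $W_{i-1}$ are given. Consider the linear maps $V_i\otimes V_i\to F_i$, $y\otimes x\mapsto yrxw_i$, for $r\in A$. Finitely many of them, given by $r_1,\ldots,r_m$, have the same common kernel as all of them. Put $W_i=W_{i-1}+\sum_jV_ir_jV_i$. Since $A$ is prime,
\begin{equation}\label{witness}
x,y\in V_i,\quad y\ne0,\quad xw_i\ne0\quad\Longrightarrow\quad yr_jxw_i\neq0\text{ for some }j .
\end{equation}
Also $gJ_i\neq0$ for every nonzero row $g\in F_i$. So there are $c_1,\ldots,c_s\in J_i$ such that
\[
h_i\colon F_i\to F_{i+1}:=F_i^s,\qquad g\mapsto(gc_1,\ldots,gc_s),
\]
is injective on the finite-dimensional space $W_iw_i$. Put $w_{i+1}=h_i(w_i)$.

Let $F$ be the direct limit and let $w\in F$ be the common image of the $w_i$. Then $w\in J_iF$ for all $i$. The spaces $W_i$ increase, so $F_i\to F$ is injective on $W_iw_i$. Hence $w\ne0$, and \eqref{witness} shows that $Aw$ is faithful and prime. Extend the inclusion of $Aw$ into its injective hull to $F$, and let $M$ be the image of $F$.
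\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). All simple modules are finite-dimensional by Remarks \ref{amitsur} and \ref{pi}. Proposition \ref{suff} gives (2), and (2) implies (3). To prove (4), we may assume $1\in X$. Apply Lemma \ref{special} to $M=A/I$ and the images of the elements of $X$. For each $x\in X$, the maps that annihilate $x+I$ form a proper subspace of the finite-dimensional space $\Hom_A(M,S)$. Since $\kk$ is uncountable, some map lies in none of these subspaces. Its kernel gives the required maximal left ideal.

Now assume (3) or (4). Condition (3) says that homomorphisms to simple modules separate the points of every countably generated prime module. So in both cases $A$ is weakly left Jacobson.

\emph{Step 1: all simple modules are finite-dimensional.} Otherwise we may pass to a factor algebra and assume that $A$ is primitive and infinite-dimensional. Take $Av$ as in Proposition \ref{key}. By Lemma \ref{ideals} there are nonzero ideals $J_1,J_2,\ldots$ such that every nonzero ideal contains one of them. For a contradiction, it suffices to find a simple quotient $S$ of $Av$ with $J_iS\neq0$ for all $i$.

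Under (4), choose $x_i\in J_i$ with $x_iv\neq0$, and take a maximal left ideal that contains $\Ann_A v$ and no $x_i$.

Under (3), use Goldie's theorem to choose regular elements $c_i\in J_i$. In the injective hull of $Av$ we can solve $c_ie_i=v$. The module $\sum_iAe_i$ is prime and countably generated, so it has a homomorphism $\phi$ to a simple module $S$ with $\phi(v)\ne0$. Then $S$ is a quotient of $Av$, and $c_i\phi(e_i)\ne0$ for all $i$.

\emph{Step 2: all prime factor rings are PI.} Otherwise we may assume that $A$ is prime and that $T_r(A)\ne0$ for all $r$. By Step 1 and Remark \ref{pi}, it suffices to find a simple module $S$ with $T_r(A)S\ne0$ for all $r$.

Under (4), take a maximal left ideal that avoids one nonzero element of each $T_r(A)$. Under (3), apply Lemma \ref{limit} with $J_r=T_r(A)$, and take a homomorphism $M\to S$ that is nonzero on $\bigcap_rJ_rM$.
\end{proof}

\section{Left Jacobson algebras and V-rings}\label{sec:jac}

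We now draw the consequences of the Nullstellensatz for left ideals alone.

\begin{proof}[Proof of Theorem \ref{jac}]
(1) We may assume that the locally closed prime ideal is $0$. Let $J\ne0$ be the intersection of the nonzero prime ideals, with $J=A$ if there are none. A simple module that is not annihilated by $J$ is faithful. Let $Av$ be any faithful prime cyclic module. Then $Jv\ne0$, so some maximal submodule does not contain $Jv$. Thus $Av$ has a faithful simple quotient. Taking $Av=A$ shows that $A$ is primitive, and then Proposition \ref{key} shows that $A$ is finite-dimensional.

(2) Let $P$ be a prime ideal and let $x\notin P$. Some maximal left ideal $\mathfrak m\supseteq P$ does not contain $x$, so $1-e\in\mathfrak m$ for some $e\in Ax$. Then $1-e^r\in\mathfrak m$ for all $r$, and so no power of $e$ lies in $P$. Let $P'\supseteq P$ be maximal among the ideals that contain no power of $e$. It is prime and $x\notin P'$. By (1), it suffices to show that $P'$ is locally closed. We may assume that $P'=0$, so that every nonzero ideal contains a power of $e$.

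Suppose that $e$ is transcendental, and choose a countable form $(k_0,A_0)$ containing it. By Remark \ref{amitsur} there is $t\in\kk$, transcendental over $k_0$, with $A(e-t)\neq A$. No power of $e$ annihilates a simple quotient of $A/A(e-t)$. Such a quotient is therefore faithful, and it is injective by Lemma \ref{inj}. This contradicts Theorem \ref{rigid}.

So $e$ is algebraic, and $e^r\kk[e]=e^{r+1}\kk[e]$ for some $r$. Then $e^r\neq 0$ lies in every nonzero ideal, as required.

(3) A left Noetherian ring has finitely many minimal primes, and their intersection is nilpotent. So it suffices to show that all prime factor rings are PI. If this fails, then by Noetherian induction we may assume that $A$ is prime and not PI, while its proper prime factor rings are PI. Every nonzero prime ideal then contains some $T_r(A)$. Every nonzero ideal contains a product of nonzero primes, and hence one of the nonzero ideals $J_r=T_r(A)^r$.

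We finish with an argument of R.~Irving \cite{irv}. Let $C$ be the center of the quotient ring of $A$. For $c\in C$ the ideal $\{x\in A\mid xc\in A\}$ is nonzero. So $C$ is the union of the subspaces $\{c\in C\mid J_rc\subseteq A\}$. Multiplication by a nonzero element of $J_r$ embeds the $r$-th subspace into $A$. Thus the field $C$ has countable dimension, and it is algebraic by Remark \ref{amitsur}. So the ideal $0$ is rational, hence locally closed. By (1), $A$ is finite-dimensional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vring}]
A ring with Artinian primitive factors is a V-ring iff it is von Neumann regular; see G.~Baccella \cite{bac}. If $A$ is a left V-ring, then it satisfies condition (3) of Theorem \ref{main}, so its simple modules are finite-dimensional. This proves the first assertion.

Let $A$ be a finitely generated left V-ring. Each prime factor ring is regular, so its center is a field. It is also PI by Theorem \ref{main}. Hence it is simple Artinian, and finite-dimensional by Remark \ref{amitsur}.

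Suppose that $A$ is infinite-dimensional. Ideals of finite codimension in $A$ are finitely generated, so by Zorn's lemma some ideal $P$ is maximal among those of infinite codimension. It is not prime, so $IJ\subseteq P$ for some ideals $I,J\supsetneq P$. But $P$ is semiprime, being an intersection of maximal left ideals. So $P=I\cap J$ has finite codimension, a contradiction. Thus $A$ is finite-dimensional with zero radical. Conversely, all modules over a semisimple algebra are injective.
\end{proof}

\appendix
\def\appendixname{\!\!}
\section{Appendix: A left Jacobson domain without polynomial identities}

We prove Theorem \ref{example}. The algebra will be $\CC\otimes\cO$, where $\cO$ is cut out of a free field by countably many integrality conditions. Tensor products of algebras are over $\QQ$.

Let $\cF=\QQ\langle x_1,x_2,\ldots\rangle$ and let $Q$ be its universal skew field of fractions. It is countable and has center $\QQ$. We use the following facts from P.~M.~Cohn's theory \cite[Chapters 4 and 6]{cohn}. A \textit{pencil} is a square matrix $G=G_0+\sum_{j=1}^rG_jx_j$ with rational coefficient matrices $G_j$. It is \textit{full} if it is invertible over $Q$.
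\begin{enumerate}
\item[(F1)] $Q$ is the universal localization of $\cF$ at the full pencils. Every finite subset of $Q$ consists of entries of $G^{-1}$ for one full pencil $G$.
\item[(F2)] $Q$ embeds into the free field over $\CC$.
\item[(F3)] (Specialization lemma.) Let $D$ be a division ring of characteristic zero which is infinite-dimensional over its center. Then every full pencil is invertible at some tuple of elements of $D$.
\end{enumerate}
We also need the following extension theorem of J.~Vol\v ci\v c \cite[Proposition 3.2]{vol}.
\begin{enumerate}
\item[(F4)] Let $G$ be a full pencil. Let $W\subseteq W'$ be finite-dimensional complex spaces and let $X_0,\ldots,X_r\colon W\to W'$ be linear maps such that $\sum_{j=0}^rG_j\otimes X_j$ is injective. Then the $X_j$ extend to endomorphisms of a finite-dimensional space $V\supseteq W'$ for which $\sum_{j=0}^rG_j\otimes X_j$ is invertible.
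\end{enumerate}
Put $B=\CC\otimes Q$. For $\Phi\subseteq Q$, let $\CC\Phi$ denote the linear span of $\Phi$ in $B$.

\begin{lem}\label{flat}
The ring $B$ is a left Noetherian domain. For every finite $n$ and every submodule $L\subseteq B^n$, there are a finite set $\Phi\subseteq Q$ and elements $g_1,\ldots,g_s\in L\cap(\CC\Phi)^n$ such that
\[
L\cap(\CC\otimes\cO)^n=\sum_j(\CC\otimes\cO)g_j
\]
for every $\QQ$-subalgebra $\cO\subseteq Q$ that contains $\Phi$.
\end{lem}

\begin{proof}
The ring $B$ is simple because $Q$ has center $\QQ$. By (F2) it maps to a division ring, so it is a domain. It is the directed union of the Noetherian domains $C\otimes Q$, with $C\subseteq\CC$ a finitely generated $\QQ$-algebra, so it is left Ore. By (F1) it is a universal localization of the hereditary ring $\CC\otimes\cF$, so it is hereditary by the theorem of G.~Bergman and W.~Dicks \cite{bd}. Over a left Ore domain, every nonzero homomorphism from a left ideal to the ring is injective. So the dual basis lemma shows that projective left ideals are finitely generated. Hence $B$ is left Noetherian.

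It follows that $L=\CC\otimes_KL_K$, where $K=\QQ(t_1,\ldots,t_m)$ is a finitely generated subfield of $\CC$ and $L_K$ is a submodule of $(K\otimes Q)^n$. Let $L'$ be the preimage of $L_K$ in $Q[\tau]^n$, where $\tau_1,\ldots,\tau_m$ are central variables that map to $t_1,\ldots,t_m$. By Dickson's lemma, $L'$ has a finite Gr\"obner basis with leading coefficients $1$. Let $\Phi$ be the set of its coefficients, and let $g_j$ be the images of its elements.

If $\cO\supseteq\Phi$, the division algorithm shows that this basis generates $L'\cap\cO[\tau]^n$ over $\cO[\tau]$. Every element of $L_K\cap(K\otimes\cO)^n$ is a $K$-multiple of the image of an element of $L'\cap\cO[\tau]^n$. Extending scalars from $K$ to $\CC$ gives the formula.
\end{proof}

The next lemma supplies the integrality conditions. Its first half follows the idea of Bergman's Nullstellensatz (see \cite{hm}), in the rational form used in \cite{vol}. Its second half is close to K.~Chiba's embeddings of free fields into complete division rings \cite{chiba}.

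\begin{lem}\label{place}
Let $v_1,\ldots,v_n$ be elements of a $B$-module, not all zero, and let $\Phi\subseteq Q$ be finite. There are a $\QQ$-subalgebra $\cO\subseteq Q$ containing $\cF\cup\Phi$, a finite-dimensional complex space $V$ containing the span of all $v_l$ and $qv_l$ $(q\in\Phi)$, and a homomorphism $\pi\colon\cO\to\End_\CC(V)$ such that:
\begin{enumerate}
\item $\pi(q)v_l=qv_l$ for all $q\in\Phi$ and all $l$;
\item $\pi(\cF)$ spans $\End_\CC(V)$;
\item for every $q\in Q$ there is $e\in\NN$ with $(\ker\pi)^eq\subseteq\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a full pencil $G$ of size $m$ in $x_1,\ldots,x_r$ such that $\Phi$ consists of entries of $G^{-1}$. Let $W$ be spanned by the $v_l$ and by the $qv_l$, where $q$ runs over all entries of $G^{-1}$. Put $W'=W+\sum_{j\le r}x_jW$. Since $G$ is invertible over $B$, we can apply (F4) to the inclusion $X_0\colon W\to W'$ and the maps $X_j=x_j|_W$.

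The extensions of these maps to $V$ form an affine space. Invertibility of $X_0$ is a nonempty Zariski open condition on it, so we may assume that it holds as well. Replace each $X_j$ by $X_jX_0^{-1}$. Then $X_j$ still agrees with $x_j$ on $W$, and $G(X)$ is invertible. Choose $X_{r+1},X_{r+2}$ that generate $\End_\CC(V)$, and put $X_j=0$ for $j>r+2$.

Identify $\End_\CC(V)$ with $M_d(\CC)$. Let $K$ be the field generated by the entries of the $X_j$, and let $\xi,\eta\in\CC$ be algebraically independent over $K$. Give $\Lambda=K(\xi,\eta)[[h]]$ the standard associative star product
\[
f*g=\sum_{i\ge0}\frac{h^i}{i!}\,\partial_\xi^if\;\partial_\eta^ig .
\]
Then $h$ is central, $\Lambda/h\Lambda=K(\xi,\eta)$, and $D=\Lambda[h^{-1}]$ is a complete discretely valued division ring. Since $[h^{-1}\xi,\eta]=1$, taking traces shows that $D$ is infinite-dimensional over its center.

Let $\mathcal Y$ be the set of sequences $(Y_j)$ in $M_d(\Lambda)$ with $Y_j\equiv X_j$ modulo $h$. It is completely metrizable in the product topology. For a full pencil $H$, the set of $Y\in\mathcal Y$ for which $H(Y)$ is invertible over $D$ is open. It is also dense. Indeed, by (F3) there are $Z_j\in M_d(D)$ with $H(Z)$ invertible. Given $Y$, replace $Y_j$ by $Y_j+h^e(Z_j-Y_j)$ for the finitely many $j$ that occur in $H$. The resulting sequences $Y^{(e)}$ lie in $\mathcal Y$ for large $e$ and converge to $Y$. Moreover,
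\[
H(Y^{(e)})=H(Z)\bigl(1+(1-h^e)\Theta\bigr),\qquad \Theta=H(Z)^{-1}H(Y)-1 .
\]
As $\Theta$ has finitely many central eigenvalues, this matrix is invertible for large $e$.

By Baire's theorem some $Y\in\mathcal Y$ makes all full pencils invertible. By (F1) it defines a homomorphism $\rho\colon Q\to M_d(D)$. Put $\cO=\rho^{-1}(M_d(\Lambda))$, and let $\pi$ be $\rho$ reduced modulo $h$, with values in $M_d(K(\xi,\eta))\subseteq M_d(\CC)$. Claims (2) and (3) are immediate.

Since $G(X)$ is invertible, $G(Y)$ is invertible over $\Lambda$. Hence $\Phi\subseteq\cO$ and $\pi(G^{-1})=G(X)^{-1}$. Let $u\in W^m$ have one entry $v_l$ and all other entries zero. Then $w=G^{-1}u$ lies in $W^m$, so $G(X)w=Gw=u$. Thus $G(X)^{-1}u=G^{-1}u$, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Consider the triples $(n,L,f)$ in which $n$ is finite, $L$ is a submodule of $B^n$ and $f\in B^n\setminus L$. By Lemma \ref{flat}, such a triple is specified by finitely many elements of $Q$ and a finite tuple of complex numbers. The orbit of a tuple under $\mathrm{Aut}(\CC)$ is determined by its ideal of relations over $\QQ$. So the triples fall into countably many orbits. Choose representatives $(n_i,L_i,f_i)$, $i\in\NN$, and enumerate $Q=\{q_1,q_2,\ldots\}$.

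Let $\Phi_i\subseteq Q$ be a finite set that contains $q_1,\ldots,q_i$ and the set given by Lemma \ref{flat} for $L_i$, and that satisfies $f_i\in(\CC\Phi_i)^{n_i}$. Apply Lemma \ref{place} to $\Phi_i$ and the images $v_l$ of the standard basis vectors in $B^{n_i}/L_i$. This gives $\cO_i$, $V_i$ and $\pi_i$. Put
\[
\cO=\bigcap_i\cO_i,\qquad \fp_i=\cO\cap\ker\pi_i,\qquad A=\CC\otimes\cO .
\]
Then $A$ is a domain of countable dimension that contains the free algebra $\CC\otimes\cF$. Each $V_i$ is a simple $A$-module. Each algebra $A/(\CC\otimes\fp_i)$ satisfies a standard identity, so $\fp_i\ne0$. Every element of $Q$ lies in all but finitely many $\cO_i$. By Lemma \ref{place}(3), we therefore have the following property.
\begin{enumerate}
\item[$(*)$] For every finite $\Psi\subseteq Q$ there is a finite product $J\neq0$ of ideals $\fp_i$ such that $J\Psi\subseteq\cO$.
\end{enumerate}

Let $n$ be finite, let $N\subseteq A^n$ be semiprime and let $f\in A^n\setminus N$. We need a maximal submodule of finite codimension that contains $N$ but not $f$. Put $\fa=\{x\in A\mid xAf\subseteq N\}$.

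Suppose first that $\fa$ contains some nonzero $c\in\cO$. By $(*)$ with $\Psi=\{c^{-1}\}$, it contains a product of ideals $\fp_i$. So every prime ideal of $A$ that contains $\fa$ contains some $\CC\otimes\fp_i$, and Proposition \ref{suff} applies.

Suppose now that $\fa\cap\cO=0$, and put $L=BN=QN$. If $f\in L$, then $(*)$ gives a nonzero ideal $J$ of $\cO$ with $Jf\subseteq N$. Then $J\subseteq\fa$, a contradiction. So $f\notin L$. Automorphisms of $\CC$ act on $A$ by ring automorphisms and preserve finite codimension, so we may assume that $(n,L,f)=(n_i,L_i,f_i)$. Extend $\pi_i$ linearly and define
\[
\varepsilon\colon(\CC\otimes\cO_i)^n\to V_i,\qquad(y_1,\ldots,y_n)\mapsto\sum_l\pi_i(y_l)v_l .
\]
By Lemma \ref{place}(1), $\varepsilon$ agrees on $(\CC\Phi_i)^n$ with the quotient map to $B^n/L$. So $\varepsilon(f)\neq0$, while $\varepsilon$ annihilates the elements $g_j$ of Lemma \ref{flat}. It therefore annihilates $L\cap(\CC\otimes\cO_i)^n$, which contains $N$. As $V_i$ is simple and finite-dimensional, $A^n\cap\ker\varepsilon$ is the required maximal submodule.
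\end{proof}

\begin{thebibliography}{99}
\bibitem{ap} G. Alon, E. Paran, A central quaternionic Nullstellensatz, J. Algebra 574 (2021) 252--261.
\bibitem{am} S. A. Amitsur, Algebras over infinite fields, Proc. Amer. Math. Soc. 7 (1956) 35--48.
\bibitem{ary} M. Aryapoor, Explicit Hilbert's Nullstellensatz over the division ring of quaternions, J. Algebra 657 (2024) 26--36.
\bibitem{bac} G. Baccella, Von Neumann regularity of V-rings with Artinian primitive factor rings, Proc. Amer. Math. Soc. 103 (1988) 747--749.
\bibitem{bd} G. M. Bergman, W. Dicks, Universal derivations and universal ring constructions, Pacific J. Math. 79 (1978) 293--337.
\bibitem{bg} K. A. Brown, K. R. Goodearl, Lectures on Algebraic Quantum Groups, Birkh\"auser, 2002.
\bibitem{chiba} K. Chiba, Free fields in complete skew fields and their valuations, J. Algebra 263 (2003) 75--87.
\bibitem{c22} J. Cimpri\v c, Prime and semiprime submodules of $R^n$ and a related Nullstellensatz for $M_n(R)$, J. Algebra Appl. 21 (2022).
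\bibitem{c25} J. Cimpri\v c, Parallels between quaternionic and matrix Nullstellens\"atze, J. Algebra 682 (2025) 92--108.
\bibitem{c26} J. Cimpri\v c, Rings in which every semiprime left ideal is an intersection of prime left ideals, arXiv:2611.03967.
\bibitem{c26b} J. Cimpri\v c, A semiprime left ideal that is not an intersection of prime left ideals, arXiv:2611.39926.
\bibitem{cs} J. Cimpri\v c, M. Sch\"otz, Left Jacobson rings, arXiv:2503.16005.
\bibitem{cohn} P. M. Cohn, Skew Fields: Theory of General Division Rings, Cambridge University Press, 1995.
\bibitem{coz} J. H. Cozzens, Homological properties of the ring of differential polynomials, Bull. Amer. Math. Soc. 76 (1970) 75--79.
\bibitem{faith} C. Faith, Rings with ascending condition on annihilators, Nagoya Math. J. 27 (1966) 179--191.
\bibitem{fs} D. R. Farkas, R. L. Snider, Group algebras whose simple modules are injective, Trans. Amer. Math. Soc. 194 (1974) 241--248.
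\bibitem{hansen} F. Hansen, On one-sided prime ideals, Pacific J. Math. 58 (1975) 79--85.
\bibitem{hm} J. W. Helton, S. McCullough, A Positivstellensatz for non-commutative polynomials, Trans. Amer. Math. Soc. 356 (2004) 3721--3737.
\bibitem{irv} R. S. Irving, Noetherian algebras and Nullstellensatz, in: S\'eminaire d'Alg\`ebre Paul Dubreil, Lecture Notes in Math. 740, Springer, 1979.
\bibitem{law} J. Lawrence, A countable self-injective ring is quasi-Frobenius, Proc. Amer. Math. Soc. 65 (1977) 217--220.
\bibitem{mr} J. C. McConnell, J. C. Robson, Noncommutative Noetherian Rings, revised edition, Amer. Math. Soc., 2001.
\bibitem{meg} C. Megibben, Countable injective modules are sigma injective, Proc. Amer. Math. Soc. 84 (1982) 8--10.
\bibitem{mv} G. O. Michler, O. E. Villamayor, On rings whose simple modules are injective, J. Algebra 25 (1973) 185--201.
\bibitem{resco} R. Resco, Division rings and V-domains, Proc. Amer. Math. Soc. 99 (1987) 427--431.
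\bibitem{vol} J. Vol\v ci\v c, Hilbert's 17th problem in free skew fields, Forum Math. Sigma 9 (2021); arXiv:2101.02314.
\end{thebibliography}

\end{document}
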